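\documentclass[a4paper,11pt,reqno]{amsart}

\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage{mathtools,amssymb,amsthm}
\usepackage[margin=3cm]{geometry}
\usepackage[colorlinks]{hyperref}

\newcommand{\bbC}{\mathbb{C}}
\newcommand{\bfm}{\mathbf{m}}
\newcommand{\bfn}{\mathbf{n}}
\newcommand{\bfxi}{\boldsymbol{\xi}}
\newcommand{\calB}{\mathcal{B}}
\newcommand{\calC}{\mathcal{C}}
\newcommand{\calI}{\mathcal{I}}
\newcommand{\calN}{\mathcal{N}}
\newcommand{\calZ}{\mathcal{Z}}
\newcommand{\TNS}{\mathcal{T\!N\!S}^{\Delta}_{\bfm,\bfn}}
\DeclareMathOperator{\Pen}{Pen}
\DeclareMathOperator{\Gr}{Gr}
\DeclareMathOperator{\GL}{GL}
\DeclareMathOperator{\diag}{diag}

\numberwithin{equation}{section}
\newtheorem{theorem}[equation]{Theorem}
\newtheorem{lemma}[equation]{Lemma}
\newtheorem{corollary}[equation]{Corollary}

\title[Triangular tensor networks via kernels]{Triangular tensor networks \\ via kernels of matrix pencils}
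\author{Claude}
\date{Autonomous unpublished manuscript}
\keywords{Tensor networks, matrix pencils, incidence varieties}
\subjclass[2020]{15A69, 15A22, 14M12}

\begin{document}

\begin{abstract}
Bernardi and Gesmundo determined the dimension, the generic normal form and a family of equations of the tensor network varieties on the triangle having a physical space of dimension $2$. We give a short self-contained proof of their theorem. The dimension and the normal form are read off from one vector bundle, which parametrizes pencils of matrices together with their left kernels at finitely many points. We use neither the Kronecker classification, nor the description of orbit closures of pencils, nor the computation of stabilizers.
\end{abstract}

\maketitle

\section{Introduction}

A tensor network builds a tensor by placing smaller tensors on the vertices of a graph and contracting them along the edges. The closure of the set of tensors so obtained is an algebraic variety \cite{LQY12}, and its dimension measures how expressive the network is. A parameter count gives an expected value for this dimension, but the actual value can be smaller, already for the triangle $\Delta$; see \cite[Sec.~5]{BDG23}.

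When one physical space of $\Delta$ has dimension $2$, the tensors in question are pencils of matrices, that is, matrices of linear forms in two variables $v_0,v_1$. Bernardi and Gesmundo settled this case in \cite[Thm.~1.1]{BG26}. The purpose of this note is to give a simpler proof of their result, which reads as follows.

\begin{theorem}[Bernardi--Gesmundo]\label{thm: main}
Let $\Delta$ have bond dimensions $\bfm=(m_{01},m_{12},m_{02})$ and physical dimensions $\bfn=(2,n_1,n_2)$, with $2\le m_{01}m_{02}$. Put $r=m_{12}$ and $k_i=m_{0i}\,r-n_i$ for $i=1,2$, and assume $0\le k_2\le k_1$. Suppose that
\begin{equation}\label{eqn: star}\tag{$*$}
m_{01}=m_{02}=:m\qquad\text{and}\qquad k_1<r .
\end{equation}
\begin{enumerate}
\item \underline{Dimension}. The tensor network variety $\TNS$ has affine dimension
\begin{align*}
\dim\TNS&=2n_1n_2-m\bigl((r-k_1)(r-k_2)-1\bigr)\\
&=2m^2r^2-mr^2-mrk_1-mrk_2-mk_1k_2+2k_1k_2+m .
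\end{align*}
Its defect is $m\bigl(r^2-r(k_1+k_2)+k_1k_2-1\bigr)$ if the expected dimension is $2n_1n_2$, and it is $(m-2)k_1k_2+(m-1)(r^2-1)$ otherwise.
\item \underline{Normal form}. Up to row and column operations, a generic element of $\TNS$ is
\[
\begin{pmatrix}T_1&0\\0&T_2\end{pmatrix},\qquad
T_1=\diag\bigl((v_0+\xi_1v_1)I_{r-k_1},\dots,(v_0+\xi_mv_1)I_{r-k_1}\bigr),
\]
with $\xi_1,\dots,\xi_m\in\bbC$ generic and $T_2$ a generic pencil with $(m-1)k_1$ rows and $(m-1)k_1+(k_1-k_2)$ columns.
\item \underline{Equations}. For $\kappa=k_1,\dots,r-2$, the equations of the coincident root locus of the partition $\lambda(\kappa)=((r-\kappa)^m,1^{(m-1)\kappa})$ pull back to equations of $\TNS$.
\end{enumerate}
If \eqref{eqn: star} fails, then $\TNS$ is the whole space $\bbC^2\otimes\bbC^{n_1}\otimes\bbC^{n_2}$, of dimension $2n_1n_2$.
\end{theorem}

The proof in \cite{BG26}, the only earlier one we know of, starts from the Kronecker classification and treats the case $k_1=k_2=0$ first. It reaches the general normal form through Pokrzywa's criterion for degenerations of pencils \cite{Pok86}. It then finds the dimension by computing, block by block, the Lie algebra of the stabilizer of the normal form.

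We start instead from the remark that a generic pencil in $\TNS$ has a left kernel of dimension at least $r-k_1$ at $m$ distinct points. Once the points and the kernels are fixed, this is a linear condition on the pencil. Counting the linear conditions gives the dimension, and solving them gives the normal form. The first formula in part (1) reflects this: each of the $m$ points imposes $(r-k_1)(r-k_2)$ conditions and moves with one parameter.

Several ingredients are borrowed. The description of $\TNS$ by rank drops appears in \cite[Sec.~5]{BDG23} in small cases, and in \cite[Sec.~5.1]{BG26} in general, where it is deduced from the normal form. Rank drops also serve as obstructions to degenerations of the matrix multiplication tensor in \cite{vdBCLNWZ25}. Recording a kernel as a point of a Grassmannian is the usual way to find the dimension of a determinantal variety \cite[Prop.~12.2]{Har92}, and removing an off-diagonal block is a familiar step in the reduction of pencils \cite[Ch.~XII]{Gan59}. Lemma~\ref{lemma: shift} is classical, see \cite{DE95}; we prove it by computing the normal space to an orbit, as in \cite{EEK97}. Its application to unequal bond dimensions and the determinant map of Section~\ref{sec: equations} follow \cite{BG26}. Our contribution is the direct argument for Theorem~\ref{thm: normal form}. None of the results just cited is assumed in the proofs.

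\medskip
\noindent\textbf{Outline.} Section~\ref{sec: prelim} fixes the notation. Section~\ref{sec: triangle} proves the last assertion of Theorem~\ref{thm: main}, and then parts (1) and (2). Section~\ref{sec: equations} proves part (3).

\section{Preliminaries}\label{sec: prelim}

We work over $\bbC$, with the Zariski topology. We use two standard facts on a dominant morphism $\mathcal X\to\mathcal Y$ of irreducible varieties \cite[Ch.~I, \S8]{Mum99}: its image contains a dense open subset of $\mathcal Y$, and every nonempty fiber has dimension at least $\dim\mathcal X-\dim\mathcal Y\ge0$.

\subsection{Matrix pencils}
Let $\Pen_{a,b}=\bbC^2\otimes\bbC^a\otimes\bbC^b$ be the space of pencils $T=v_0A+v_1B$, where $A,B$ are constant $a\times b$ matrices. For $\xi\in\bbC$ put
\[
z_\xi=v_0+\xi v_1,\qquad T(\xi)=B-\xi A .
\]
Thus $T(\xi)=0$ if and only if $T$ is $z_\xi$ times a constant matrix.

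A \emph{restriction} of $T$ is a pencil $PTQ$, with $P,Q$ constant matrices of any compatible sizes. It is \emph{equivalent} to $T$ if $P,Q$ are invertible. A \emph{degeneration} of $T$ is a pencil in the closure of the set of restrictions of a given size. We write $T\boxplus T'$ for the block diagonal sum, and $T\boxtimes I_k$ for the pencil obtained by replacing each entry $x$ of $T$ with the block $xI_k$. Degeneration is transitive, and both operations preserve restrictions and degenerations.

Let $\Omega\subseteq\bbC^m$ be the open set of tuples $\bfxi=(\xi_1,\dots,\xi_m)$ with distinct entries, and put
\[
D_k(\bfxi)=\diag(z_{\xi_1},\dots,z_{\xi_m})\boxtimes I_k\in\Pen_{mk,mk}.
\]

\subsection{The variety and its expected dimension}
By definition, $\TNS$ is the closure of the set of images of the graph tensor
\[
\sum_{i=1}^{m_{01}}\sum_{j=1}^{m_{02}}\sum_{l=1}^{r}e_{ij}\otimes e_{il}\otimes e_{jl}
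\]
under linear maps from its three factors to $\bbC^2$, $\bbC^{n_1}$, $\bbC^{n_2}$. The first map sends each $e_{ij}$ to a linear form $X_{ij}$, and turns the graph tensor into $X\boxtimes I_r$. The other two act on rows and columns. Hence
\begin{equation}\label{eqn: TNS}
\TNS=\overline{\{P(X\boxtimes I_r)Q : X\in\Pen_{m_{01},m_{02}}\}}\subseteq\Pen_{n_1,n_2},
\end{equation}
where $P,Q$ range over all constant matrices of the appropriate sizes.

Suppose $m_{01}=m_{02}=m$, so that $m\ge2$. For generic $X=v_0A+v_1B$, the matrix $A$ is invertible and $A^{-1}B$ has distinct eigenvalues, so $X$ is equivalent to some $D_1(\bfxi)$. Therefore
\begin{equation}\label{eqn: TNS diagonal}
\TNS=\overline{\{P\,D_r(\bfxi)\,Q : \bfxi\in\Omega\}} .
\end{equation}
In this case the \emph{expected dimension} of \cite{BDG23,BG26} is the minimum of $2n_1n_2$ and the parameter count
\begin{equation}\label{eqn: count}
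\begin{aligned}
e&=(2m^2-1)+(mrn_1-1)+(mrn_2-1)-2(m^2-1)-(r^2-1)+1\\
&=2m^2r^2-mr(k_1+k_2)-r^2+1 .
\end{aligned}
\end{equation}
The \emph{defect} is the expected dimension minus $\dim\TNS$.

\section{Normal form and dimension of the triangle TNS}\label{sec: triangle}

\subsection{Networks that fill the ambient space}
For $1\le a<b$, consider the pencil
\[
S_{a,b}=v_0E+v_1F\in\Pen_{a,b},\qquad E=(\,I_a\mid 0\,),\quad F=(\,0\mid I_a\,).
\]
Note that $S_{a,b}\boxtimes I_k=S_{ak,bk}$.

\begin{lemma}\label{lemma: shift}
Every pencil with at most $a$ rows and at most $b$ columns is a degeneration of $S_{a,b}$.
\end{lemma}

\begin{proof}
Deleting rows and columns is a restriction, so it is enough to treat the size $a\times b$. We show that the differential of $(P,Q)\mapsto PS_{a,b}Q$ at $(I_a,I_b)$ is surjective, which implies that this map is dominant. The differential is $(P,Q)\mapsto(PE+EQ,\,PF+FQ)$. Let $(Y,Z)$ be a pair of $a\times b$ matrices orthogonal to its image for the entrywise bilinear pairing. Then $YE^{t}+ZF^{t}=0$ and $E^{t}Y+F^{t}Z=0$. With $d=b-a$, and reading entries out of range as zero, this says
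\[
Y_{ij}=-Z_{i,j+d}\quad(1\le i,j\le a),\qquad\qquad Y_{ij}=-Z_{i-d,j}\quad(1\le i,j\le b).
\]
Suppose $Y_{ij}\neq0$. If $j\le i$, then $j\le a$, so $Z_{i,j+d}\ne0$ and hence $Y_{i+d,j+d}\neq0$. If $j>i$, then $Z_{i-d,j}\neq0$, so $j>i>d$ and hence $Y_{i-d,j-d}\neq0$. In either case $i-j$ is unchanged, so the same step can be repeated forever, which is absurd. Thus $Y=0$, and then $Z=0$.
\end{proof}

\begin{corollary}\label{cor: diagonal}
For $\bfxi\in\Omega$ and $k\ge0$, every pencil with at most $(m-1)k$ rows and at most $mk$ columns is a degeneration of $D_k(\bfxi)$.
\end{corollary}

\begin{proof}
We may assume $k\geq 1$. Let $V=(\xi_j^{\,i-1})_{i,j=1}^m$ be the Vandermonde matrix, and let $V'$ consist of its first $m-1$ rows. The $(i,j)$ entry of $S_{m-1,m}V$ is $\xi_j^{\,i-1}z_{\xi_j}$, so $S_{m-1,m}=V'D_1(\bfxi)V^{-1}$; this is the classical multiplication of polynomials by interpolation. Hence $D_k(\bfxi)$ restricts to $S_{(m-1)k,mk}$, and Lemma~\ref{lemma: shift} applies.
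\end{proof}

\begin{theorem}\label{thm: filling}
If \eqref{eqn: star} fails, then $\TNS=\Pen_{n_1,n_2}$.
\end{theorem}

\begin{proof}
If $m_{01}<m_{02}$, take $X=S_{m_{01},m_{02}}$ in \eqref{eqn: TNS} and apply Lemma~\ref{lemma: shift} to $X\boxtimes I_r=S_{m_{01}r,\,m_{02}r}$. If $m_{01}>m_{02}$, transpose. If $m_{01}=m_{02}=m$ and $k_1\ge r$, then $n_1\le(m-1)r$ and $n_2\le mr$, and we apply Corollary~\ref{cor: diagonal} with $k=r$.
\end{proof}

\subsection{Networks satisfying \texorpdfstring{\eqref{eqn: star}}{(*)}}
From now on assume \eqref{eqn: star}, and put
\[
s=r-k_1\geq 1,\qquad p=(m-1)k_1,\qquad q=p+(k_1-k_2).
\]
Then $n_1=ms+p$, $n_2=ms+q$ and $p\le q\le mk_1$. Blocks with no rows or no columns are allowed.

\begin{theorem}\label{thm: normal form}
Let $\calN$ be the closure of the set of pencils equivalent to $D_s(\bfxi)\boxplus T_2$ for some $\bfxi\in\Omega$ and $T_2\in\Pen_{p,q}$. Then $\TNS=\calN$, and
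\[
\dim\TNS=2n_1n_2-m\bigl((r-k_1)(r-k_2)-1\bigr).
\]
\end{theorem}

\begin{proof}
\textbf{Setup.} Regard $\bbC^{n_1}$ as a space of row vectors. Let $\calB\subseteq\Omega\times\Gr(s,\bbC^{n_1})^m$ be the open set of pairs $(\bfxi,K)$ such that the sum $K_1+\dots+K_m$ is direct. It is nonempty because $ms\le n_1$. Define
\[
\calI=\bigl\{(\bfxi,K,T)\in\calB\times\Pen_{n_1,n_2}\ :\ K_i\,T(\xi_i)=0\text{ for }i=1,\dots,m\bigr\}.
\]
Fix $(\bfxi,K)\in\calB$, and choose a basis of $\bbC^{n_1}$ whose $i$-th group of $s$ vectors spans $K_i$, for $i=1,\dots,m$. In this basis, the conditions say that the $i$-th group of $s$ rows of $T$ is divisible by $z_{\xi_i}$. So the fiber of $\calI$ over $(\bfxi,K)$ is the linear space of pencils
\begin{equation}\label{eqn: fiber}
\begin{pmatrix}D_s(\bfxi)\,M\\ R\end{pmatrix},\qquad M\text{ a constant $ms\times n_2$ matrix},\quad R\in\Pen_{p,n_2}.
\end{equation}
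Its dimension is always $2n_1n_2-msn_2$. Hence $\calI$ is a vector bundle over $\calB$. It is irreducible, and since $n_2-n_1+s=r-k_2$,
\begin{equation}\label{eqn: dim I}
\dim\calI=m+ms(n_1-s)+2n_1n_2-msn_2=2n_1n_2-m\bigl((r-k_1)(r-k_2)-1\bigr).
\end{equation}
Let $\calZ$ be the closure of the image of $\calI$ in $\Pen_{n_1,n_2}$. We prove that $\calN\subseteq\TNS\subseteq\calZ\subseteq\calN$ and that $\dim\calZ=\dim\calI$.

\medskip\noindent
\textbf{Step 1: $\calN\subseteq\TNS$.}
Permuting rows and columns turns $D_r(\bfxi)$ into $D_s(\bfxi)\boxplus D_{k_1}(\bfxi)$. By Corollary~\ref{cor: diagonal}, the second summand degenerates to every $T_2\in\Pen_{p,q}$. Now use \eqref{eqn: TNS diagonal}.

\medskip\noindent
\textbf{Step 2: $\TNS\subseteq\calZ$.}
By \eqref{eqn: TNS diagonal}, it is enough to consider $T=PD_r(\bfxi)Q$ with $\bfxi\in\Omega$ and $P$ of rank $n_1$. Write $\bbC^{mr}=W_1\oplus\dots\oplus W_m$, where the coordinate subspace $W_i$ is the left kernel of the value of $D_r(\bfxi)$ at $\xi_i$. The row space of $P$ has codimension $k_1$, so it meets $W_i$ in dimension at least $r-k_1=s$. Choose $K_i\subseteq\bbC^{n_1}$ of dimension $s$ with $K_iP\subseteq W_i$. Then $K_iT(\xi_i)=0$, and the sum of the $K_i$ is direct because $y\mapsto yP$ is injective. So $(\bfxi,K,T)\in\calI$.

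\medskip\noindent
\textbf{Step 3: $\calZ\subseteq\calN$.}
Since $\calN$ is closed and stable under equivalence, it is enough to consider the pencils \eqref{eqn: fiber} with $M$ of rank $ms$. Column operations make $M=(\,I_{ms}\mid0\,)$. So we have to show that $\calN$ contains all pencils
\[
\begin{pmatrix}D&0\\C&T_2\end{pmatrix},\qquad D=D_s(\bfxi),\quad C\in\Pen_{p,ms},\quad T_2\in\Pen_{p,q}.
\]
As $p\le q$, we may assume, again by closedness, that every $T_2(\xi_i)$ has rank $p$. Let $c$ be a column of $C$, lying below a diagonal entry $z_{\xi_i}$ of $D$. Choose a constant vector $u$ with $T_2(\xi_i)u=c(\xi_i)$. Then $c-T_2u$ vanishes at $\xi_i$, so $c=T_2u+z_{\xi_i}w$ with $w$ constant. Collecting the columns gives $C=T_2U+WD$ with $U,W$ constant, and therefore
\[
\begin{pmatrix}D&0\\C&T_2\end{pmatrix}
=\begin{pmatrix}I&0\\W&I\end{pmatrix}
\begin{pmatrix}D&0\\0&T_2\end{pmatrix}
\begin{pmatrix}I&0\\U&I\end{pmatrix}\in\calN .
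\]

\medskip\noindent
\textbf{Step 4: $\dim\calZ=\dim\calI$.}
It suffices to find one finite nonempty fiber of $\calI\to\calZ$. Take distinct numbers $\xi_1,\dots,\xi_m,\eta_1,\dots,\eta_p$, and let
\[
T=D_s(\bfxi)\boxplus\bigl(\,\diag(z_{\eta_1},\dots,z_{\eta_p})\mid0\,\bigr)\in\Pen_{n_1,n_2}.
\]
The left kernel of $T(t)$ has dimension $s$ for $t=\xi_i$, dimension $1\le s$ for $t=\eta_j$, and is zero for all other $t\in\bbC$. The kernels at the $\xi_i$ give a point of the fiber over $T$. For any point $(\bfxi',K',T)$ of this fiber, each $\xi_i'$ is one of the $m+p$ chosen numbers, and $K_i'$ must be the whole left kernel of $T(\xi_i')$. So the fiber is finite, and \eqref{eqn: dim I} gives the dimension.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm: main}, parts (1) and (2)]
Substituting $n_i=mr-k_i$ in Theorem~\ref{thm: normal form} gives the second expression for the dimension. Subtracting the dimension from $2n_1n_2$ gives $m(r^2-r(k_1+k_2)+k_1k_2-1)$. Subtracting it from the number $e$ in \eqref{eqn: count} gives $(m-2)k_1k_2+(m-1)(r^2-1)$. This proves (1).

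By Theorem~\ref{thm: normal form}, the map
\[
\GL_{n_1}\times\GL_{n_2}\times\Omega\times\Pen_{p,q}\to\TNS,\qquad (P,Q,\bfxi,T_2)\mapsto P\bigl(D_s(\bfxi)\boxplus T_2\bigr)Q
\]
is dominant. Its domain is irreducible, so the image of any nonempty open subset contains a dense open subset of $\TNS$. Thus a generic element of $\TNS$ has the stated form, with $(\bfxi,T_2)$ in any prescribed nonempty open set. This proves (2).
\end{proof}

\section{Equations from coincident root loci}\label{sec: equations}

The \emph{coincident root locus} of a partition $\lambda=(\lambda_1,\dots,\lambda_h)$ of $n$ is the set of binary forms
\[
\calC_\lambda=\{\ell_1^{\lambda_1}\cdots\ell_h^{\lambda_h}:\ell_1,\dots,\ell_h\text{ linear forms in }v_0,v_1\}\subseteq S^n\bbC^2 .
\]
It is closed, being the cone over the image of $(\mathbb P^1)^h$ under a morphism. If $\lambda_1\ge2$, it is a proper subvariety, since it contains no squarefree form. The next statement is the precise form of Theorem~\ref{thm: main}(3). As in \cite[Sec.~4]{BG26}, the resulting equations are necessary conditions for membership, and are not claimed to cut out $\TNS$.

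\begin{theorem}\label{thm: equations}
Assume \eqref{eqn: star}. Let $k_1\le\kappa\le r-2$ and $n=mr-\kappa$, so that $n\le n_1\le n_2$. For constant matrices $G,H$ of sizes $n\times n_1$ and $n_2\times n$, define
\[
\varphi:\Pen_{n_1,n_2}\to S^n\bbC^2,\qquad \varphi(T)=\det(GTH).
\]
Then $\varphi(\TNS)\subseteq\calC_{\lambda(\kappa)}$. If $G$ and $H$ have rank $n$, then every nonzero equation of $\calC_{\lambda(\kappa)}$ pulls back to a nonzero equation of $\TNS$.
\end{theorem}

\begin{proof}
By \eqref{eqn: TNS diagonal}, we may assume $T=PD_r(\bfxi)Q$ with $\bfxi\in\Omega$. The value of $GTH$ at $\xi_i$ has rank at most $(m-1)r=n-(r-\kappa)$. So, after constant row operations, $r-\kappa$ rows of $GTH$ are divisible by $z_{\xi_i}$. The $\xi_i$ are distinct, hence $\varphi(T)$ is divisible by $\prod_{i=1}^m z_{\xi_i}^{\,r-\kappa}$. The quotient is a binary form of degree $(m-1)\kappa$, so it splits into linear factors. Thus $\varphi(T)\in\calC_{\lambda(\kappa)}$.

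If $G$ and $H$ have rank $n$, then $T\mapsto GTH$ maps onto $\Pen_{n,n}$. Every binary form of degree $n$ is the determinant of a diagonal pencil, so $\varphi$ is surjective and pullback along $\varphi$ is injective.
\end{proof}

Together with Section~\ref{sec: triangle}, this completes the proof of Theorem~\ref{thm: main}.

\end{document}
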